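\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}

\begin{document}

\title{Finite versus infinitesimal twists in the three-dimensional gauge glass:\\
Vanishing of the superfluid density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the superfluid density of the three-dimensional gauge glass,
defined through the free-energy cost of a finite twist, vanishes in the
thermodynamic limit at every temperature, including $T=0$. This holds for
typical samples and about every reference twist, including the one that
minimizes the free energy. It is therefore not an artifact of disorder
averaging or of the choice of periodic boundary conditions. For a system of
linear size $L$, the twist free energy and the root-mean-square current
$I_{\rm rms}$ are at most of order $L(\ln L)^{-c}$ with $c>0$. The standard
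bounds give only order $L$. For an infinitesimal twist at $T>0$ we prove
that the mean absolute superfluid density is at most of order
$\eta\ln^2(2+1/\eta)$, where $\eta=I_{\rm rms}/\sqrt{TL}$. The nonzero
typical value extrapolated by Katzgraber, W\"urtz, and Blatter would thus
require a stiffness exponent $\theta\ge1/2$, whereas published simulations
give $\theta=0.27(1)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The gauge glass, an $XY$ model with uniformly random phase shifts, is the
standard minimal model of a strongly disordered superconductor in a magnetic
field. In three dimensions, simulations find a glass
transition\cite{reger,olson} at $T_{\rm c}=0.47(3)$. Whether the glass has a
superfluid density $\rho_{\rm s}$ is disputed. Fisher, Fisher, and
Huse\cite{ffh} argued that $\rho_{\rm s}$ stays finite at low frequency,
while Korshunov\cite{korshunov} predicted that it decays logarithmically to
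zero.

Katzgraber, W\"urtz, and Blatter\cite{kwb} took up the equilibrium form of
this question. The disorder average of the helicity modulus $Y$ is zero by
symmetry, so they studied its typical value, which they found to be positive.
From extreme-value fits for $L\le12$ they extrapolated a nonzero limit for
the typical $\rho_{\rm s}=Y/L$, and noted that much larger sizes would be
needed to be certain.

A nonzero superfluid density in the sense of Fisher, Barber, and
Jasnow\cite{fbj} means that a twist of order one costs a free energy of
order $L^{d-2}$. Two general upper bounds on this cost are available.
Spreading the twist over the sample gives $L^{d-2}$. Concentrating it on one
plane and using the independence of the disorder there gives $L^{(d-1)/2}$,
as in Ising spin glasses.\cite{stein} For $d=3$ both bounds equal $L$, so
neither excludes a superfluid density. Droplet arguments\cite{ffh} and
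simulations\cite{ky} point to a smaller cost $L^\theta$, but we know of no
proof for this model that the cost is $o(L)$.

Here we give such a proof, valid at all temperatures (Theorem~\ref{thm:finite}).
We also bound the typical value of $Y$ itself by the root-mean-square current
(Theorem~\ref{thm:typical}). Both theorems are unconditional. Deducing from
the second that the typical $Y/L$ vanishes needs the further input
$\theta<1/2$, which is known numerically\cite{ky} and is not proved here.

The first proof expands the free energy in Fourier modes of the disorder.
That gauge symmetry constrains such modes was used for Ising spin glasses by
Chatterjee,\cite{chatterjee23} and their geometry was studied further in
Ref.~\onlinecite{bg}. We borrow from Chatterjee\cite{chatterjee18} and
Su\cite{su} the idea of selecting a length scale from a bounded sum over
scales. Following Aizenman and Wehr,\cite{aw} those works then set a Gaussian
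fluctuation against a deterministic bound. We use instead a positivity
inequality for the Fourier weights, in the spirit of Delsarte's bounds for
codes,\cite{delsarte} which yields a power of $\ln L$.

Section~\ref{sec:model} defines the model and derives this inequality.
Section~\ref{sec:results} contains the two theorems and their proofs, and
Sec.~\ref{sec:conclusions} discusses their scope.

\section{Model, Observables, and Analytical Details}
\label{sec:model}

On the periodic cubic lattice $\mathbb Z_L^3$, $L\ge3$, let
\begin{equation}
\mathcal H=-\sum_{e=\langle i,j\rangle}\cos\Delta_e,\qquad
\Delta_e=\phi_i-\phi_j-A_e .
\end{equation}
Bonds are oriented along the positive axes, and the $A_e$ are independent and
uniform on $[0,2\pi)$. We write $\langle\cdots\rangle$ and $\av{\cdots}$ for
thermal and disorder averages. The letter $C$ denotes numerical constants,
independent of $L$ and $T$.

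For $T>0$ the free energy $F(A)=-T\ln Z(A)$ is smooth, and
\begin{align}
\partial_eF&=-\langle\sin\Delta_e\rangle,\label{eq:grad}\\
\partial_e\partial_{e'}F&=\delta_{ee'}\langle\cos\Delta_e\rangle
-T^{-1}{\rm Cov}(\sin\Delta_e,\sin\Delta_{e'}),\nonumber
\end{align}
where ${\rm Cov}$ is the thermal covariance. Hence
\begin{equation}
\Gamma(A):=\mathbf 1-\nabla^2F(A)\quad\text{is positive semidefinite.}
\label{eq:psd}
\end{equation}

A twist $\Theta$ along the $x$ axis is the shift $A\to A+\Theta v$, with
$v_e=1/L$ on $x$ bonds and $v_e=0$ otherwise. This shift preserves the law of
$A$. Writing $F(\Theta)=F(A+\Theta v)$, the current, helicity modulus, and
superfluid density are\cite{reger,kwb}
\begin{equation}
I=F'(0),\qquad Y=F''(0),\qquad \rho_{\rm s}=Y/L,
\end{equation}
and $I_{\rm rms}^2=\av{I^2}$. Since $|v|^2=L$, Eq.~(\ref{eq:psd}) gives
$F''(\Theta)\le L$, and so
\begin{equation}
F(\Theta+\delta)\le F(\Theta)+\delta F'(\Theta)+L\delta^2/2 .
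\label{eq:semi}
\end{equation}

Now expand
\begin{equation}
F(A)=\sum_n c_n e^{in\cdot A},\qquad W(n)=|c_n|^2,
\end{equation}
where $n$ assigns an integer $n_e$ to each bond. The \emph{weights} $W(n)$
decay faster than any power of $|n|$, so all sums below converge. They are
invariant under lattice translations. By gauge invariance, $c_n=0$ unless $n$
has zero divergence at every site, and we call such an $n$ a \emph{flow}.

Write sites as $(t,y)$, with \emph{height} $t\in\mathbb Z_L$ along the $x$
axis and $y\in\mathbb Z_L^2$. For $S\subset\mathbb Z_L^2$, let $q_t(S)$ be
the sum of $n_e$ over the bonds from $(t,y)$ to $(t+1,y)$ with $y\in S$. The
winding number $w=q_t(\mathbb Z_L^2)$ does not depend on $t$, and
$n\cdot v=w$. It follows that $F(\Theta)$ is $2\pi$ periodic and that
$\av{Y}=0$. If $\bar F$ is the mean of $F(\Theta)$ over $\Theta$, then
\begin{equation}
V:=\av{(F(0)-\bar F)^2}=\sum_{n:\,w\ne0}W(n).
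\label{eq:V}
\end{equation}

Parseval's identity and Eq.~(\ref{eq:grad}) give $\sum_nW(n)n_e^2\le1$.
Because $n_e$ is an integer, every set $E$ of bonds satisfies
\begin{equation}
\sum_nW(n)\sum_{e\in E}|n_e|\le|E| .
\label{eq:edge}
\end{equation}
Taking for $E$ the $x$ bonds at one height gives the standard bound
$V\le L^2$. The following inequality allows us to improve on it.

\begin{lemma}\label{lem:pos}
For every real symmetric matrix $\Xi$ indexed by bonds and every real bond
field $u$,
\begin{equation}
{\rm tr}\,\Xi^2+\sum_nW(n)\,(n\cdot\Xi n)^2\cos(n\cdot u)\ge0 .
\label{eq:pos}
\end{equation}
\end{lemma}

\emph{Proof.} By Eq.~(\ref{eq:psd}), both $\Gamma(A)$ and
$\Xi\,\Gamma(A+u)\,\Xi$ are positive semidefinite, so the trace of their
product is nonnegative. Insert
$\Gamma(A)=\mathbf 1+\sum_nc_n\,nn^{\sf T}e^{in\cdot A}$ and average over
$A$. Only pairs of opposite modes survive, and $c_{-n}=c_n^*$. The result is
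the left side of Eq.~(\ref{eq:pos}). \hfill$\square$

\section{Results}
\label{sec:results}

Let $F(\boldsymbol\Theta)$ be the free energy with twists
$\boldsymbol\Theta=(\Theta_1,\Theta_2,\Theta_3)$ along all three axes, and
let $D=\max F(\boldsymbol\Theta)-\min F(\boldsymbol\Theta)$ be its range in a
given sample.

\begin{theorem}\label{thm:finite}
For all $T\ge0$ and $L\ge3$,
\begin{align}
V&\le CL^2(\ln L)^{-1/11},\label{eq:thmV}\\
I_{\rm rms}&\le CL\,(\ln L)^{-1/44},\label{eq:thmI}\\
\av{D}&\le CL\,(\ln L)^{-1/55}.\label{eq:thmD}
\end{align}
\end{theorem}

The idea is as follows. A flow that carries net flux through $b$ successive
layers of a block contributes of order $b^2$ to Eq.~(\ref{eq:pos}), and a
twist of the block makes this contribution negative. The term
${\rm tr}\,\Xi^2$ grows only like $b$. The balance must come from flows with
no net flux through the block, in which opposite fluxes cancel. By
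Eq.~(\ref{eq:edge}), the total cancellation summed over all length scales is
bounded, so at some scale there is too little of it.

\emph{Proof.} We first take $T>0$ and prove Eq.~(\ref{eq:thmV}) in five
steps. Fix an integer $z\ge2$, put $R=z^3$ and
$M=\lfloor\ln L/\ln R\rfloor$, and assume $M\ge2$.

\emph{Step 1: Choice of scale.} For $0\le k\le M$, divide $\mathbb Z_L$ into
intervals starting at the points $jR^k$ with $0\le j<\lfloor L/R^k\rfloor$.
Their lengths lie in $[R^k,2R^k)$. Products of two such intervals form a
partition $\mathcal P_k$ of $\mathbb Z_L^2$, and $\mathcal P_k$ refines
$\mathcal P_{k+1}$. At most $2L^2/R^k$ bonds of $\mathbb Z_L^2$ join
different members of $\mathcal P_k$. Define
\begin{equation}
\nu_k=\sum_nW(n)\sum_{S\in\mathcal P_k}|q_t(S)| ,
\end{equation}
which is independent of $t$ by translation invariance. The triangle
inequality gives $\nu_{k+1}\le\nu_k$, and Eq.~(\ref{eq:edge}) gives
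$\nu_0\le L^2$. Hence for some $k\in\{1,\dots,M-1\}$,
\begin{equation}
\nu_k-\nu_{k+1}\le\frac{L^2}{M-1}.
\label{eq:scale}
\end{equation}
Fix this $k$. We call the members $\sigma$ of $\mathcal P_k$ \emph{cells} and
the members $B$ of $\mathcal P_{k+1}$ \emph{blocks}.

\emph{Step 2: Geometry.} Set
\begin{equation}
m=R^k,\quad s=m/z,\quad b=z^3,\quad h=bs=Rm/z .
\end{equation}
These are integers, and $h\le L/2$. Divide the heights $0\le t<h$ into $b$
consecutive \emph{layers} of thickness $s$.

For a layer $i$ and a cell $\sigma$, let $f_{i\sigma}$ be the bond field
equal to $1/s$ on the $x$ bonds starting at $(t,y)$ with $t$ in layer $i$ and
$y\in\sigma$, and zero elsewhere. These fields have disjoint supports, and
$|f_{i\sigma}|^2=|\sigma|/s$. The number
\begin{equation}
p_{i\sigma}=n\cdot f_{i\sigma}=\frac1s\sum_{t\in\text{layer }i}q_t(\sigma)
\end{equation}
is the mean flux through the cell in that layer. For a block $B$ put
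\begin{equation}
X_B(n)=\sum_{i,\,\sigma\subset B}p_{i\sigma}^2,\qquad
U_B(n)=\sum_{i,\,\sigma\subset B}|p_{i\sigma}| .
\end{equation}
Then $X_B\le U_B^2$, and
\begin{equation}
U_B(n)\le\frac1s\sum_{t=0}^{h-1}\sum_{\sigma\subset B}|q_t(\sigma)| .
\label{eq:U}
\end{equation}

Consider the bonds perpendicular to the $x$ axis at heights $0\le t<h$. Those
with exactly one end above $B$ form the \emph{wall} $\partial B$. Those
joining two different cells of $B$ are the \emph{dividers} of $B$. If a flow
vanishes on $\partial B$, then flux conservation gives $q_t(B)=q_0(B)$ for
$0\le t<h$.

\emph{Step 3: Reduction to good pairs.} Give each pair $(n,B)$ the weight
$W(n)$. A flow with $w\ne0$ has $q_0(B)\ne0$ for some block. Thus $V$ is at
most the total weight of the pairs with $q_0(B)\ne0$. Call such a pair
\emph{good} if

(a) $n$ vanishes on $\partial B$;

(b) in at least $b/2$ layers, $n$ vanishes on all dividers of $B$;

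(c) $U_B(n)\le z^4$.

We bound the weight of the pairs that violate each condition. Every wall bond
belongs to two walls, so $\sum_B|\partial B|\le4hL^2/(Rm)=4L^2/z$. By
Eq.~(\ref{eq:edge}), this bounds the weight violating (a).

There are at most $2hL^2/m=2z^2L^2$ dividers in all. A pair violating (b) has
$n_e\neq0$ on at least $b/2$ dividers of $B$. By Eq.~(\ref{eq:edge}), the
weight of such pairs is at most $(2/b)\,2z^2L^2=4L^2/z$.

Equation~(\ref{eq:U}) gives $\sum_{n,B}W(n)U_B(n)\le b\nu_k\le z^3L^2$, so
the weight violating (c) is at most $L^2/z$. Altogether,
\begin{equation}
V\le\frac{9L^2}{z}+\sum_{(n,B)\ \rm good}W(n).
\label{eq:reduce}
\end{equation}

For a good pair, consider a layer as in (b). No flux leaves any cell of $B$
sideways, so $q_t(\sigma)$ is constant within the layer. The $p_{i\sigma}$
are therefore integers with sum $q_0(B)$, and
$\sum_{\sigma\subset B}p_{i\sigma}^2\ge|q_0(B)|$. Together with (c), this
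shows that
\begin{equation}
\tfrac12b\,|q_0(B)|\le X_B(n)\le\Lambda,\qquad\Lambda:=z^8 .
\label{eq:good}
\end{equation}

\emph{Step 4: Positivity.} Fix $B$, and apply Lemma~\ref{lem:pos} with
$\Xi=\sum_{i,\sigma\subset B}f_{i\sigma}f_{i\sigma}^{\sf T}$. Then
$n\cdot\Xi n=X_B(n)$. Since $|\sigma|\le4m^2$,
\begin{equation}
{\rm tr}\,\Xi^2=b\sum_{\sigma\subset B}\frac{|\sigma|^2}{s^2}\le4z^5|B| .
\end{equation}
Take for $u$ the sum of three fields:

(i) a constant $\alpha$ on the $x$ bonds at height $0$ above $B$;

(ii) $\sum_{i,\sigma\subset B}g_{i\sigma}f_{i\sigma}$, with independent
centered Gaussian $g_{i\sigma}$ of variance $2/\Lambda$;

(iii) independent angles, uniform on $[0,2\pi)$, on the bonds of $\partial B$.

Averaged over (ii) and (iii), $\cos(n\cdot u)$ becomes
$e^{-X_B/\Lambda}\cos[\alpha q_0(B)]$ if $n$ vanishes on $\partial B$, and
zero otherwise. For integers $q\ge0$ define
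\begin{equation}
G_q(B)=\sum_{\substack{n=0\ {\rm on}\ \partial B\\ |q_0(B)|=q}}
W(n)\,X_B^2\,e^{-X_B/\Lambda}.
\end{equation}
The averaged inequality reads
\begin{equation}
4z^5|B|+\sum_{q'\ge0}G_{q'}(B)\cos q'\alpha\ge0
\quad\text{for all }\alpha .
\end{equation}
Multiply by $1-\cos q\alpha\ge0$ and average over $\alpha$. This gives
\begin{equation}
G_q(B)\le2\left(4z^5|B|+G_0(B)\right),\qquad q\ge1 .
\end{equation}
By Eq.~(\ref{eq:good}), a good pair with $|q_0(B)|=q$ has
$X_B^2e^{-X_B/\Lambda}\ge b^2q^2/(4e)$. Summing over $q$ and $B$, and using
$8e\sum_{q\ge1}q^{-2}<36$ and $b^2=z^6$, we obtain
\begin{equation}
\sum_{(n,B)\ \rm good}W(n)\le\frac{36}{z^6}
\Bigl(4z^5L^2+\sum_BG_0(B)\Bigr).
\label{eq:goodsum}
\end{equation}

\emph{Step 5: Flows with no net flux.} Since $a^{3/2}e^{-a}\le1$ for $a\ge0$,
\begin{equation}
X_B^2e^{-X_B/\Lambda}\le\Lambda^{3/2}X_B^{1/2}\le z^{12}U_B .
\end{equation}
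A flow counted in $G_0(B)$ has $q_t(B)=0$ for all $0\le t<h$. For such a
flow, Eq.~(\ref{eq:U}) can be written
\begin{equation}
U_B(n)\le\frac1s\sum_{t=0}^{h-1}
\Bigl(\sum_{\sigma\subset B}|q_t(\sigma)|-|q_t(B)|\Bigr).
\end{equation}
The right side is nonnegative for \emph{every} $n$. We may therefore sum it
against $W(n)$ over all flows and all blocks, which yields
\begin{equation}
\sum_BG_0(B)\le z^{12}\,b\,(\nu_k-\nu_{k+1}).
\label{eq:neutral}
\end{equation}
Equations (\ref{eq:scale}), (\ref{eq:reduce}), (\ref{eq:goodsum}), and
(\ref{eq:neutral}) combine to
\begin{equation}
\frac V{L^2}\le\frac{153}z+\frac{36z^9}{M-1}.
\end{equation}
Choose $z=\lfloor(\ln L)^{1/11}\rfloor$. If $z\ge7$, then
$M-1\ge z^{11}/(3\ln z)-2\ge z^{10}$, and so $V\le189L^2/z$. The finitely
many smaller $L$ are covered by $V\le L^2$. This proves Eq.~(\ref{eq:thmV}).

\emph{The current.} Equation~(\ref{eq:semi}), applied with $\pm\delta$, gives
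\begin{equation}
|I|\le\frac{|F(\delta)-F(0)|+|F(-\delta)-F(0)|}{\delta}+\frac{L\delta}2 .
\end{equation}
By Eq.~(\ref{eq:V}), each difference has root mean square at most $2\sqrt V$.
Hence $I_{\rm rms}\le4\sqrt V/\delta+L\delta/2$. The choice
$\delta=(\ln L)^{-1/44}$ proves Eq.~(\ref{eq:thmI}).

\emph{The range.} Equation~(\ref{eq:semi}) with $\delta=\pm2\pi$ shows that
$|\partial F/\partial\Theta_\mu|\le\pi L$ for each axis $\mu$. Let
$g(\boldsymbol\Theta)$ be $F(\boldsymbol\Theta)$ minus its mean over all
three angles, and let $K=\max|g|$. Then $D\le2K$ and $K\le3\pi^2L$. On a cube
of half-side $K/(6\pi L)$ around a maximum of $|g|$, we have $|g|\ge K/2$.
The mean of $g^2$ over $\boldsymbol\Theta$ is thus at least $K^5/(CL^3)$.

The disorder average of this mean is the total weight of the flows that wind
along some axis, which is at most $3V$. Hence $\av{K^5}\le CL^3V$, and
Eq.~(\ref{eq:thmD}) follows from Jensen's inequality.

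\emph{Zero temperature.} At fixed $L$, $F$ converges uniformly to the
ground-state energy as $T\to0$. Equations~(\ref{eq:thmV}) and (\ref{eq:thmD})
pass to the limit. So does the concavity of $F(\Theta)-L\Theta^2/2$. Thus $I$
exists almost surely and obeys Eq.~(\ref{eq:semi}), which again gives
Eq.~(\ref{eq:thmI}). \hfill$\square$

\medskip
Theorem~\ref{thm:finite} controls the finite-twist definitions of the
superfluid density. The one of Ref.~\onlinecite{fbj} compares antiperiodic
with periodic boundaries and equals $2[F(\pi)-F(0)]/(\pi^2L)$. It tends to
zero in probability. More generally, define
\begin{equation}
\rho_{\rm s}(\boldsymbol\Theta,\delta)=
\frac{F(\boldsymbol\Theta+\delta\hat x)+F(\boldsymbol\Theta-\delta\hat x)
-2F(\boldsymbol\Theta)}{L\delta^2}.
\end{equation}
Its modulus is at most $2D/(L\delta^2)$, so
\begin{equation}
\av{\max_{\boldsymbol\Theta}|\rho_{\rm s}(\boldsymbol\Theta,\delta)|}
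\le\frac C{\delta^2(\ln L)^{1/55}} .
\label{eq:window}
\end{equation}
The reference twist may therefore depend on the sample. In particular it may
be the minimizing, or ``best,'' twist of Ref.~\onlinecite{ka}, for which the
stiffness is nonnegative and cannot vanish through a cancellation of signs.

Since $\rho_{\rm s}(\boldsymbol\Theta,\delta)$ is a weighted average of
$F''/L$, Eq.~(\ref{eq:window}) also shows that the longest interval of twists
on which $F''/L$ exceeds a fixed positive constant shrinks to zero in
probability. This agrees with the picture, proposed in Ref.~\onlinecite{ky},
of a free energy made of ever shorter parabolic arcs joined at kinks.

We now turn to the strictly infinitesimal twist used in
Ref.~\onlinecite{kwb}. A positive typical $Y$ could still be the curvature of
very short arcs. At $T>0$ the kinks are rounded, and the next theorem shows
that such a curvature requires large currents.

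\begin{theorem}\label{thm:typical}
Let $0<T\le L^3$ and $\eta=I_{\rm rms}/\sqrt{TL}$. Then
\begin{equation}
\av{|Y|/L}\le C\,\eta\,\ln^2(2+1/\eta).
\label{eq:typical}
\end{equation}
\end{theorem}

\emph{Proof.} Put $\tau=\sqrt{T/L}$ and $f(\zeta)=Z(\tau\zeta)/Z(0)$, where
$Z(\Theta)$ is the twisted partition function. This is an entire function of
$\zeta$, with $f(0)=1$ and
\begin{equation}
\rho_{\rm s}=-(\ln f)''(0)=f'(0)^2-f''(0).
\label{eq:rhof}
\end{equation}
For real $a$ and real $|a'|\le2$,
\begin{equation}
{\rm Re}\cos(a+ia')=\cos a\cosh a'\le\cos a+a'^2 .
\end{equation}
Apply this to the $L^3$ twisted bonds, with $|a'|=\tau|{\rm Im}\,\zeta|/L$.
Since $T\le L^3$, we obtain
\begin{equation}
|f(\zeta)|\le f({\rm Re}\,\zeta)\,e^{({\rm Im}\,\zeta)^2}
\qquad\text{for }|{\rm Im}\,\zeta|\le2 .
\label{eq:strip}
\end{equation}

Let $\epsilon$ be the maximum of $|\ln f|$ on the real interval $[-2,2]$.
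Then $\epsilon\le T^{-1}\int_{-2\tau}^{2\tau}|F'(\Theta)|\,d\Theta$. The law
of $F'(\Theta)$ does not depend on $\Theta$, so $\av{\epsilon}\le4\eta$.

Suppose that $\epsilon\le1$. Then $|f-1|\le2\epsilon$ on $[-1,1]$, and
Eq.~(\ref{eq:strip}) gives $|f|\le e^5$ on the disc $|\zeta|\le2$. Let $P$ be
the Taylor polynomial of $f-1$ at $0$ of degree $r\ge2$. By Cauchy's
estimates, the remainder on $[-1,1]$ is at most $e^52^{-r}$. Hence
\begin{equation}
\max_{[-1,1]}|P|\le\gamma:=2\epsilon+e^52^{-r}.
\end{equation}
Bernstein's inequality\cite{zygmund} states that a trigonometric polynomial
$Q$ of degree at most $r$ satisfies $\max|Q'|\le r\max|Q|$. Applying it twice
to $Q(\alpha)=P(\sin\alpha)$ gives $|f'(0)|\le r\gamma$ and
$|f''(0)|\le r^2\gamma$. As $\gamma$ is bounded, Eq.~(\ref{eq:rhof}) yields
\begin{equation}
\rho_{\rm s}\le Cr^2(\epsilon+2^{-r}).
\end{equation}
The same bound holds when $\epsilon>1$, because $\rho_{\rm s}\le1$ always.

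Finally, $\av{\rho_{\rm s}}=0$ implies that $\av{|\rho_{\rm s}|}$ is twice
the mean of the positive part of $\rho_{\rm s}$. Thus
$\av{|\rho_{\rm s}|}\le Cr^2(4\eta+2^{-r})$. Choosing
$r=\lceil\log_2(4+1/\eta)\rceil$ completes the proof. \hfill$\square$

\medskip
By Markov's inequality, the quantile of $\rho_{\rm s}$ at level $p$ has
modulus at most $\av{|\rho_{\rm s}|}/\min(p,1-p)$. Equation~(\ref{eq:typical})
therefore bounds the median. It also bounds the location parameter used in
Ref.~\onlinecite{kwb}, to the extent that the fit made there is accurate,
because that parameter is the $1/e$ quantile of a generalized extreme-value
distribution.

Consequently, if the typical $\rho_{\rm s}$ stays away from zero at a fixed
$T>0$, then $I_{\rm rms}$ must grow at least as fast as $L^{1/2}$. The growth
law $I_{\rm rms}\sim L^\theta$ was measured by Katzgraber and Young,\cite{ky}
who found $\theta=0.27(1)$. If that exponent is asymptotically correct, the
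typical $\rho_{\rm s}$ is at most of order $L^{-0.23}\ln^2L$.

Up to amplitudes, this decay is enforced only for $L\gg T^{-1/(1-2\theta)}$.
The bound is thus compatible with the positive values observed for $L\le12$
at low temperature, although not with their extrapolation to a nonzero limit.

\section{Conclusions}
\label{sec:conclusions}

The three-dimensional gauge glass has no equilibrium superfluid density under
finite twists. At every temperature, the range of the free energy over all
twists is $o(L)$ with probability tending to one. For infinitesimal twists at
$T>0$, a nonzero typical superfluid density forces $\theta\ge1/2$. The
extrapolation of Ref.~\onlinecite{kwb} and the measured stiffness exponent
therefore cannot both be correct.

The proof of Theorem~\ref{thm:finite} uses only gauge invariance, translation
invariance, the bound $|\partial_eF|\le1$, and Eq.~(\ref{eq:psd}). It extends
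to couplings $|J_e|\le1$ that are independent of the phases and have a
translation-invariant law. One replaces $W(n)$ by its average over the
couplings and treats each axis separately. Anisotropy, dilution, and
additional bond disorder are thus included.

The logarithmic exponents are not optimized, and the bounds of
Theorem~\ref{thm:finite} are asymptotic rather than useful at simulated
sizes. They do not exclude a glass phase with $0<\theta<1$. Our results
concern equilibrium, and do not decide the opposite order of limits, in which
$L\to\infty$ is taken before the frequency goes to zero. A proof that
$I_{\rm rms}=o(L^{1/2})$ remains open. By Theorem~\ref{thm:typical}, it would
remove the numerical input from the statement about infinitesimal twists.

\end{document}
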